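\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\ccF}{\mathcal{F}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cactus}[2]{\mathfrak{K}_{#1}(#2)}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\title{Equations of minimal degree for secant and cactus varieties\\ of tensors of order three}
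\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equation of the $r$-th secant variety of a nondegenerate projective variety has degree at least $r+1$.
We find all the equations of this degree, for every $r$ and in all dimensions, for three-way tensors, partially symmetric tensors, cubic forms and three-forms in characteristic zero.
In the first three cases they form a multiplicity free representation indexed by the shifted intersecting families of $r+1$ triples, and each family gives an explicit generator.
For three-way tensors, the minors of flattenings and Strassen's equations in their Pfaffian form span the whole space.
We determine exactly when equations of degree $r+1$ exist.
Finally, we prove that all of them vanish on the $r$-th cactus variety.
Thus in this degree the cactus barrier applies to every equation, however it was constructed.
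\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}
secant varieties, cactus varieties, prolongations, Casimir operator, intersecting families, apolarity.}

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.
Let $X\subset \PP W$ be a projective variety which spans $\PP W$, and let $\hat X\subset W$ be its affine cone.
For $r\geqslant 1$ the \emph{secant variety} $\sigma_r(X)$ is the closure of the union of the spans of $r$ points of $X$.
Its ideal is zero in degrees at most $r$, so the first graded piece to study is
\[
   I(\sigma_r(X))_{r+1}\subset \Sym^{r+1}W^*.
\]
We call its elements \emph{equations of minimal degree}.
In this article we compute this space when $X$ is the variety of simple tensors of order three, and we compare it with the equations of the cactus variety.

\subsection{Motivation and historical remarks about equations}

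Equations of secant varieties certify lower bounds on border rank, and several of the best known ones have minimal degree.
These include the minors of flattenings, the Aronhold quartic for plane cubics, the Toeplitz sextic for nets of quadric surfaces, and Strassen's quartics for $3\times3\times3$ tensors \cite{Str}.

Landsberg and Manivel \cite{LM03,LM04} identified $I(\sigma_r(X))_{r+1}$ with a prolongation of the space of quadrics containing $X$, see also \cite{SS}.
For Segre varieties they derived an algorithm that tests one representation at a time, and they applied it for small $r$.
Infinite series of equations were later constructed in \cite{LM08,Ott,LO,BI}.
The whole ideal is known for $\sigma_2$ of Segre--Veronese varieties \cite{Rai} and for $\sigma_3$ of Veronese varieties \cite{LO}.
To our knowledge, for general $r$ it was not known whether the available constructions exhaust the minimal degree, nor for which formats the ideal starts in that degree.

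\subsection{Cactus varieties and barriers}

The \emph{cactus variety} $\cactus{r}{X}$ is the closure of the union of the spans $\langle R\rangle$ of finite subschemes $R\subset X$ of length at most $r$, see \cite{BB14}.
It contains $\sigma_r(X)$ and is often much larger.
Many methods cannot tell the two apart.
Buczy\'nska and Buczy\'nski \cite{BB26} extend border apolarity to cactus varieties, and Buczy\'nski \cite{Buc} shows that the lower bounds from matrices of linear forms also hold for them.
He asks which other methods are subject to such a barrier.
On the other hand, Dole\v{z}\'alek and Micha{\l}ek \cite{DM} use nonlinear flattenings to construct equations of secant varieties that do not vanish on cactus varieties.

It is thus natural to ask whether the two ideals can differ already in degree $r+1$.
This question concerns all polynomials of a given degree, so it cannot be answered by examining any one construction.
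We answer it by first listing the polynomials.

\subsection{Apolarity and families of triples}\label{sec_intro_families}

Unless stated otherwise, $X=\PP V_1\times\dots\times\PP V_s$ is embedded by $L=\ccO(d_1,\dots,d_s)$, where
\[
   (d_1,\dots,d_s)\ \text{ is one of }\ (3),\quad (2,1),\quad (1,1,1).
\]
Put $U_j=V_j^*$ and $U=\bigoplus_j U_j$.
The Cox ring of $X$ is $S=\Sym U$, and the linear forms on $W$ are $S_L=\bigotimes_j \Sym^{d_j}U_j$.
We write $\Theta\hook F\in\kk$ for the apolarity pairing of $\Theta\in S_L$ and $F\in W$.
For a tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^s)$ let $\Sch_\lambda U=\bigotimes_j \Sch_{\lambda^j}U_j$ be the corresponding representation of $\prod_j\GL(U_j)$, and let $\lambda'$ be the tuple of transposed partitions.

Let $N=N_1\sqcup\dots\sqcup N_s$ be a disjoint union of copies of $\{1,2,3,\dots\}$.
The elements of $N_j$ have \emph{colour} $j$.
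We use the following terminology.
\begin{itemize}
 \item A \emph{triple} is a subset of $N$ with exactly $d_j$ elements of each colour $j$. A \emph{family} is a finite set $\ccF$ of triples.
 \item A \emph{shift} of a triple $T$ replaces one of its elements by a smaller element of the same colour which is not in $T$.
 \item $\ccF$ is \emph{shifted} if it contains all shifts of its members, and \emph{intersecting} if no two of its members are disjoint.
 \item The \emph{degree vector} $\mu=\mu(\ccF)$ has entries $\mu_i=\#\{T\in\ccF\mid i\in T\}$ for $i\in N$.
\end{itemize}
For a shifted family, $\mu(\ccF)$ is a tuple of partitions, and we put $\lambda(\ccF)=\mu(\ccF)'$.
Thus $\Sch_{\lambda(\ccF)}U\neq0$ if and only if $\mu_i\leqslant\dim V_j$ for all $j$ and all $i\in N_j$.

Suppose these inequalities hold. Fix a basis $\alpha_{j,1},\alpha_{j,2},\dots$ of each $U_j$ and an order on $\ccF$, and define
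\begin{equation}\label{equ_P}
   P_{\ccF}(F)=\sum_{(\pi_i)}\ \prod_{i\in N}\sgn(\pi_i)\ \prod_{T\in\ccF}\Bigl(\prod_{i\in T}\alpha_{j(i),\pi_i(T)}\Bigr)\hook F .
\end{equation}
Here $j(i)$ is the colour of $i$, and each $\pi_i$ runs over the bijections from $\{T\in\ccF\mid i\in T\}$ to $\{1,\dots,\mu_i\}$.
This is a polynomial of degree $\#\ccF$ on $W$.

\subsection{Main results}

\begin{thm}[Equations of minimal degree]\label{thm_main}
For every $r\geqslant1$ we have
\[
   I(\sigma_r(X))_{r+1}\simeq\bigoplus_{\ccF}\Sch_{\lambda(\ccF)}U,
\]
where $\ccF$ runs over the shifted intersecting families of $r+1$ triples.
The nonzero summands are pairwise nonisomorphic, and each occurs exactly once in $\Sym^{r+1}W^*$.
The polynomial $P_{\ccF}$ is a highest weight vector of the corresponding nonzero summand.
\end{thm}

A three-way tensor $F\in V_1\otimes V_2\otimes V_3$ can be viewed as an alternating trilinear form on $U=U_1\oplus U_2\oplus U_3$.
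For $v\in U$ the contraction $\iota_vF$ is a skew-symmetric matrix built from three slices of $F$, and it has rank at most $2$ when $F$ is simple.
We call its Pfaffians of order $2r+2$, for all $v\in U$, the \emph{Strassen Pfaffians}.

\begin{thm}[Three-way tensors]\label{thm_segre}
Let $X=\PP^{a-1}\times\PP^{b-1}\times\PP^{c-1}$ with $a\leqslant b\leqslant c$.
Then $I(\sigma_r(X))_{r+1}$ is spanned by the Strassen Pfaffians and the minors of order $r+1$ of the three flattenings.
It is the direct sum of the span of these minors and
\[
   \bigoplus_{\substack{i+j+k=r\\ i,j,k\geqslant1}}
   \Sch_{(i+1,1^{r-i})}U_1\otimes\Sch_{(j+1,1^{r-j})}U_2\otimes\Sch_{(k+1,1^{r-k})}U_3 .
\]
It is nonzero if and only if $r<\min(c,ab)$ or $c\leqslant r\leqslant (a+b+c-3)/2$.
\end{thm}

\begin{thm}[Cubic forms]\label{thm_cubics}
Let $X=\nu_3(\PP^{n-1})$ be the cubic Veronese variety.
Then $I(\sigma_r(X))_{r+1}\neq0$ if and only if $r\leqslant 3(n-1)/2$, or $n=6$ and $r\leqslant9$.
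\end{thm}

The same method applies to alternating tensors.

\begin{thm}[Three-forms]\label{thm_grassmannian}
Let $X=\Gr(3,V)\subset\PP(\Wedge{3}V)$.
Then
\[
   I(\sigma_r(X))_{r+1}\simeq\Sch_{(r+1,1^{2r+2})}V^* .
\]
This space is nonzero if and only if $\dim V\geqslant 2r+3$.
It is spanned by the Pfaffians of order $2r+2$ of the contractions $\iota_vF$ for $v\in V^*$.
\end{thm}

Our last theorem is a barrier for all these equations.

\begin{thm}[Cactus barrier in minimal degree]\label{thm_cactus}
For $X$ as in Theorem~\ref{thm_main} or Theorem~\ref{thm_grassmannian} and every $r\geqslant1$,
\[
   I(\cactus{r}{X})_{r+1}=I(\sigma_r(X))_{r+1}.
\]
More generally, for every $q\geqslant1$, each equation of $\sigma_q(X)$ of degree at most $q+q/r$ vanishes on $\cactus{r}{X}$.
\end{thm}

These results do not describe the generators of the ideals in higher degrees, and they give no new lower bounds on border rank.
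The proofs use order three in an essential way.
In this order a Casimir operator has just one eigenvalue on the quadrics containing $X$.
As a consequence, the prolongations are themselves eigenspaces (Proposition~\ref{prop_casimir}).
We then show that the eigenvalue counts the failures of a family to be shifted and intersecting (Lemma~\ref{lem_count}).

\section{Prolongations and the Casimir operator}

In this section we show that membership in $I(\sigma_r(X))_{r+1}$ is decided by a single integer attached to a representation.

\subsection{Polarisation}

In this subsection $X\subset\PP W$ is any variety spanning $\PP W$.
We identify a form $P$ of degree $D$ on $W$ with the functional on $\Sym^DW$ that takes $F^D$ to $P(F)$.
Let $\fa\subset\Sym W$ be the ideal generated by the squares $x^2$ with $x\in\hat X$.
The second part of the next lemma is the description of the prolongation from \cite{LM03,SS}.

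\begin{lemma}\label{lem_polarisation}
\leavevmode
\begin{enumerate}
 \item Let $P\in I(\sigma_q(X))_D$. If $D\leqslant q$, then $P=0$. If $D>q$, then $P$ annihilates $(\fa^{D-q})_D$.
 \item $I(\sigma_r(X))_{r+1}=(\fa_{r+1})^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $P(t_1x_1+\dots+t_qx_q)$ in the variables $t_i$.
This shows that $P$ vanishes on $\sigma_q(X)$ if and only if it annihilates all products of $D$ elements of $\hat X$ with at most $q$ distinct factors.
Recall that $\hat X$ spans $W$.
For $D\leqslant q$ these products therefore span $\Sym^DW$.
For $j=D-q>0$, the space $(\fa^j)_D$ is spanned by products of $j$ squares and $D-2j$ further elements of $\hat X$, and each such product has at most $q$ distinct factors.
Finally, a product of $r+1$ elements with at most $r$ distinct factors belongs to $\fa$.
\end{proof}

\subsection{The ideal in minimal degree is an eigenspace}\label{sec_casimir}

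We return to the setting of \S\ref{sec_intro_families} and put
\[
   D=r+1,\qquad e=\sum_j\binom{d_j}{2},\qquad \TT=\bigotimes_jU_j^{\otimes d_jD}.
\]
Arrange the $3D$ tensor positions of $\TT$ into $D$ \emph{blocks}, each with $d_j$ positions of colour $j$.
Let $G=\prod_j\mathfrak S_{d_jD}$ be the group of colour preserving permutations of the positions.
Let $H\subset G$ be the subgroup that takes blocks to blocks.
Then $\Sym^DW^*=\TT^H$.
By Schur--Weyl duality,
\begin{equation}\label{equ_schur_weyl}
   \Sym^DW^*=\bigoplus_\lambda\Sch_\lambda U\otimes[\lambda]^H ,
\end{equation}
where $[\lambda]$ is the irreducible representation of $G$ indexed by $\lambda$.

For a finitely supported vector $\nu=(\nu_i)_{i\in N}$ define
\[
   c(\nu)=\sum_{i\in N}\Bigl(\binom{\nu_i}{2}-(i-1)\nu_i\Bigr),
\]
where in the expression $i-1$ we ignore the colour of $i$.
For a tuple of partitions, $c(\lambda)$ is the sum of the contents of all its boxes, and so $c(\lambda')=-c(\lambda)$.
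Let $\Omega$ be the sum of all transpositions in $G$.
By the classical formula of Frobenius, $\Omega$ acts on $[\lambda]$ as the scalar $c(\lambda)$.
Up to normalisation, it is the Casimir operator of $\prod_j\GL(U_j)$ on $\TT$.

\begin{prop}\label{prop_casimir}
The space $I(\sigma_r(X))_D$ is the sum of those summands of \eqref{equ_schur_weyl} for which
\[
   c(\lambda)=eD-\binom D2 .
\]
\end{prop}

\begin{proof}
First consider two blocks.
The standard decompositions of $\Sym^2W^*$ and the corresponding contents are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
 (d_j) & e & \text{Cartan summand} & c & \text{other summands} & c\\ \hline
 (3) & 3 & \Sch_6 & 15 & \Sch_{4,2} & 5\\
 (2,1) & 1 & \Sch_4\otimes\Sch_2 & 7 & \Sch_{2,2}\otimes\Sch_2,\ \ \Sch_{3,1}\otimes\Sch_{1,1} & 1\\
 (1,1,1) & 0 & \Sch_2\otimes\Sch_2\otimes\Sch_2 & 3 & \Sch_2\otimes\Sch_{1,1}\otimes\Sch_{1,1}\text{ in any order} & -1
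\end{array}
\]
In each row the other summands all have content $2e-1$.
The Cartan summand has content $2e-1+\kappa$, where $\kappa=10,6,4$ respectively.

For two blocks $u\ne v$ let $\Pi_{uv}$ be the average of the colour preserving permutations of their six positions.
It projects onto the Cartan summand in these blocks.
Take $P\in\TT^H$.
The transpositions inside one block add up to multiplication by $e$ on $P$.
By the table, the transpositions with one position in $u$ and the other in $v$ together take $P$ to $-P+\kappa\Pi_{uv}P$.
Summing over the blocks and the pairs of blocks, we get
\begin{equation}\label{equ_casimir}
   \Omega P=\Bigl(eD-\binom D2\Bigr)P+\kappa\sum_{u<v}\Pi_{uv}P .
\end{equation}

The operators $\Pi_{uv}$ are defined over $\QQ$, and they are orthogonal projections for the standard positive definite form on the rational points of $\TT$.
Hence the kernel of their sum is the intersection of their kernels, over $\QQ$ and therefore also over $\kk$.

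The tensors $x\otimes x$ with $x\in\hat X$ span the dual of the Cartan summand.
Thus $\Pi_{uv}P=0$ if and only if $P$ annihilates $\fa_D$.
By Lemma~\ref{lem_polarisation}, $P\in I(\sigma_r(X))$ if and only if the last sum in \eqref{equ_casimir} is zero.
\end{proof}

\section{Intersecting families and highest weight vectors}

In this section we find the summands singled out by Proposition~\ref{prop_casimir}.

\subsection{A counting identity}

For a family $\ccF$ let $n_0(\ccF)$ be the number of unordered pairs of disjoint members.
Let $n_{\mathrm{out}}(\ccF)$ be the number of pairs $(T,T')$ such that $T\in\ccF$, $T'\notin\ccF$, and $T'$ is a shift of $T$.

\begin{lemma}\label{lem_count}
For every family $\ccF$ of $D\geqslant0$ triples,
\[
   c(\mu(\ccF))=\binom D2-eD-n_0(\ccF)-n_{\mathrm{out}}(\ccF).
\]
In particular $c(\mu(\ccF))\leqslant\binom D2-eD$, with equality if and only if $\ccF$ is shifted and intersecting.
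\end{lemma}

\begin{proof}
Let $n_2$ be the number of unordered pairs of members with two common elements.
By double counting,
\[
   \sum_i\binom{\mu_i}{2}=\sum_{\{T,T'\}\subset\ccF}\#(T\cap T')=\binom D2+n_2-n_0 .
\]
A triple $T$ has exactly $\sum_{i\in T}(i-1)-e$ shifts.
Two distinct triples have two common elements if and only if one of them is a shift of the other, and they cannot both be shifts of each other.
Counting all the shifts of all the members gives
\[
   \sum_i(i-1)\mu_i-eD=n_2+n_{\mathrm{out}} .
\]
Now subtract the second equality from the first.
\end{proof}

\begin{lemma}\label{lem_unique}
If $\ccF$ is shifted and intersecting, then no other family has the same degree vector.
\end{lemma}

\begin{proof}
Let $\mu=\mu(\ccF)$ and $D=\#\ccF$.
For any triple $T$ put $w(T)=\sum_{i\in T}(\mu_i-i+1)$.

Adding a triple $T\notin\ccF$ increases $c(\mu)$ by $w(T)$, and it increases $\binom D2-eD$ by $D-e$.
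Since $\ccF$ attains the bound of Lemma~\ref{lem_count}, we get $w(T)\leqslant D-e$.
Removing a triple $T\in\ccF$ decreases the two quantities by $w(T)-3$ and $D-1-e$ respectively, so in this case $w(T)\geqslant D-e+2$.
Therefore
\[
   \ccF=\{T\mid w(T)>D-e\}.
\]
Any family with degree vector $\mu$ has $D$ members and attains the same bound.
Hence it is given by the same formula.
\end{proof}

\subsection{Transposed representations}

We now relate families to the multiplicities in \eqref{equ_schur_weyl}.

\begin{lemma}\label{lem_multiplicity}
The dimension of $[\lambda]^H$ is at most the number of families with degree vector $\lambda'$.
It is positive if one of these families is shifted.
\end{lemma}

\begin{proof}
We have $[\lambda]=[\lambda']\otimes\sgn$.
An exchange of two blocks is a product of three transpositions, so it is odd.
Take vector spaces $E_j$ of large dimension.
By Schur--Weyl duality, $\dim[\lambda]^H$ is the multiplicity of $\Sch_{\lambda'}E$ in
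\[
   \Wedge{D}\Bigl(\bigotimes_j\Wedge{d_j}E_j\Bigr).
\]
The space in the brackets has a basis $e_T$ indexed by triples.
Its exterior power has a basis $e_{\ccF}=\bigwedge_{T\in\ccF}e_T$ indexed by families, and $e_\ccF$ has weight $\mu(\ccF)$.
The multiplicity is at most the dimension of the weight space of weight $\lambda'$, which proves the first claim.

A raising operator takes $e_T$ either to zero or to $\pm e_{T'}$, where $T'$ is a shift of $T$.
If $\ccF$ is shifted, each such operator kills $e_\ccF$.
Then $e_\ccF$ is a highest weight vector, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem_spanning}
Suppose $\Sch_\lambda U\ne0$.
The space of highest weight vectors of weight $\lambda$ in $\Sym^DW^*$ is spanned by the polynomials $P_\ccF$, where $\ccF$ runs over all families with degree vector $\lambda'$.
\end{lemma}

\begin{proof}
Put $\mu=\lambda'$.
Label each position of $\TT$ by an element of $N$ of the same colour, using the label $i$ exactly $\mu_i$ times.
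In the positions labelled $i$ place the alternating tensor $\alpha_{j(i),1}\wedge\dots\wedge\alpha_{j(i),\mu_i}$.
The resulting tensor is a highest weight vector of weight $\lambda$.
These highest weight vectors of $\TT$ form the irreducible $G$-module $[\lambda]$, so the tensors coming from all the labellings span it.
Their averages over $H$ span the corresponding space in $\TT^H$.

If a label occurs twice in one block, a transposition in $H$ changes the sign of the tensor.
If two blocks carry the same three distinct labels, exchanging the equally labelled positions multiplies the tensor by $(-1)^3$.
In both cases the average is zero.
In the remaining cases the blocks determine a family $\ccF$ with degree vector $\mu$.
Evaluating the tensor on $F^{\otimes D}$ gives \eqref{equ_P}, up to a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose $\Sch_\lambda U$ occurs in $I(\sigma_r(X))_D$.
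By Lemma~\ref{lem_multiplicity}, $\lambda'=\mu(\ccF)$ for some family of $D$ triples.
Proposition~\ref{prop_casimir} gives $c(\mu(\ccF))=\binom D2-eD$.
By Lemma~\ref{lem_count}, $\ccF$ is shifted and intersecting.

Conversely, let $\ccF$ be a shifted intersecting family of $D$ triples and let $\lambda=\lambda(\ccF)$.
Lemmas~\ref{lem_unique} and~\ref{lem_multiplicity} show that $\lambda$ determines $\ccF$ and that $\dim[\lambda]^H=1$.
By Lemma~\ref{lem_count} and Proposition~\ref{prop_casimir}, this single copy of $\Sch_\lambda U$ lies in the ideal.
If it is nonzero, then by Lemma~\ref{lem_spanning} its highest weight line is spanned by $P_\ccF$.
In particular $P_\ccF\neq0$.
\end{proof}

\subsection{Related constructions in the literature}

The study of an extreme eigenspace of a Casimir operator on an exterior algebra goes back to Kostant \cite{Kos}.
For the adjoint representation he showed that it is multiplicity free and indexed by the abelian ideals of a Borel subalgebra.
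Panyushev \cite{Pan} treated isotropy representations of symmetric spaces.
Our argument follows this model, with shifted intersecting families in the place of abelian ideals.
The link to secant varieties is the identity \eqref{equ_casimir}.

The bounds of Lemma~\ref{lem_multiplicity} are known for Kronecker and plethysm coefficients, see \cite{IMW,FI} and the references there.
Formula \eqref{equ_P} is an instance of the classical symbolic method.
For three-way tensors it appears in the work of B\"urgisser and Ikenmeyer \cite{BI} on obstruction designs.
They already use a design supported on three coordinate axes to construct equations with three hook shapes.
Theorem~\ref{thm_segre} shows that, apart from minors, such designs account for everything in minimal degree.
Shifting is a standard operation on intersecting families, introduced in \cite{EKR}.

\section{Equations of secant and cactus varieties}

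In this section we apply the classification and prove the remaining theorems.

\subsection{Case of three-way tensors}

\begin{proof}[Proof of Theorem~\ref{thm_segre}]
Here triples are points of $\{1,2,\dots\}^3$.
A family is shifted if it is closed under decreasing coordinates, and it is intersecting if any two members agree in some coordinate.

Let $\ccF$ be such a family of size $r+1$.
Suppose some member has two coordinates greater than $1$, say the last two.
Then $(1,2,2)\in\ccF$, so $(2,1,1)\notin\ccF$, and all the members have first coordinate $1$.
We call a family with one constant coordinate a \emph{star}.
Thus if $\ccF$ is not a star, it consists of $(1,1,1)$ and of the next $i$, $j$ and $k$ points on the three axes through it, where $i,j,k\geqslant1$ and $i+j+k=r$.
In that case
\[
   \mu(\ccF)=\bigl((1+j+k,1^i),\ (1+i+k,1^j),\ (1+i+j,1^k)\bigr),
\]
and the transposed partitions are those in the statement.

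For a star, one of the bijections in \eqref{equ_P} is defined on the whole of $\ccF$.
Summing over it first expresses $P_\ccF$ as a linear combination of minors of order $r+1$ of a flattening.
Conversely, every representation in the span of these minors has one partition equal to $(1^{r+1})$, so it belongs to a star.
This proves the direct sum decomposition.

Next let $\ccF$ be supported on the axes.
Restrict $F$ to the subspace of $U$ spanned by the first $1+j+k$, $1+i+k$ and $1+i+j$ basis vectors of $U_1$, $U_2$ and $U_3$ respectively.
This subspace has dimension $2r+3$.
Write $v=v_1+v_2+v_3$, where $v_l=\alpha_{l,1}$.
Comparing the degrees in the three colours, we find
\[
   F\wedge(\iota_vF)^{r}=\frac{r!}{i!\,j!\,k!}\ F\wedge(\iota_{v_1}F)^i\wedge(\iota_{v_2}F)^j\wedge(\iota_{v_3}F)^k .
\]
By \eqref{equ_P}, this top degree form is a nonzero constant times $P_\ccF(F)$ times the volume form.
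Its contraction with $v$ is $(\iota_vF)^{r+1}$.
Hence $P_\ccF$ is proportional to a Strassen Pfaffian.
The span of these Pfaffians is a subrepresentation of $I(\sigma_r(X))_{r+1}$, so it contains the whole summand of $\ccF$.

It remains to decide when some summand is nonzero.
A star with constant third coordinate contributes if and only if $r+1\leqslant c$ and its Young diagram fits into a rectangle with sides $a$ and $b$.
Such a diagram exists exactly for $r<\min(c,ab)$.
Stars in the other two directions require $r<b$, and give no further values of $r$.

A family supported on the axes contributes if and only if
\[
   i\geqslant r+1-a,\qquad j\geqslant r+1-b,\qquad k\geqslant r+1-c .
\]
These inequalities imply $2r\leqslant a+b+c-3$ and $r\leqslant a+b-2<ab$.
Conversely, if $c\leqslant r\leqslant(a+b+c-3)/2$, then their right hand sides are positive and add up to at most $r$.
So they have a solution with $i+j+k=r$.
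\end{proof}

\begin{example}
For $r=3$ the only summand besides the minors has all three partitions equal to $(2,1,1)$. These are Strassen's quartics.
For $r=4$ we get $(3,1,1),(2,1^3),(2,1^3)$ in the three possible orders, which are the quintics of \cite{LM04}.
For $m\times m\times m$ tensors, equations of minimal degree exist precisely when $r\leqslant3(m-1)/2$.
\end{example}

\subsection{Case of cubic forms}

For $X=\nu_3(\PP^{n-1})$ there is one colour, and we abbreviate $\{1,2,3\}$ to $123$, and so on.
Let $\ccF_{10}$ be the family of all ten triples in $\{1,\dots,5\}$.

\begin{lemma}\label{lem_cover}
If $\ccF\ne\ccF_{10}$ is shifted and intersecting, then every member of $\ccF$ contains $1$ or $2$.
\end{lemma}

\begin{proof}
If some member avoids both $1$ and $2$, then by shifting $345\in\ccF$, and so $\ccF_{10}\subset\ccF$.
Any further member would force $126\in\ccF$, but $126$ is disjoint from $345$.
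\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cubics}]
We need the possible sizes $r+1$ of shifted intersecting families with $\mu_1\leqslant n$.
Removing a member with the largest sum of elements preserves all three conditions.
So it suffices to find the largest size.

Suppose $145\notin\ccF$.
Then every member has at least two elements in $\{1,2,3\}$.
Thus $\ccF$ consists of $123$ and of the first $t_1$, $t_2$ and $t_3$ triples of the forms $12l$, $13l$ and $23l$ with $l\geqslant4$, where $t_1\geqslant t_2\geqslant t_3$.
Every such choice gives a shifted intersecting family.
We have $\mu_1=1+t_1+t_2$ and $r=t_1+t_2+t_3$, so the largest value of $r$ is $\lfloor3(n-1)/2\rfloor$.

Suppose $145\in\ccF$.
Then $\mu_1\geqslant6$ and $236\notin\ccF$, so the members avoiding $1$ lie in $\{2,3,4,5\}$.
If there are at most three of them, then $r\leqslant n+2$.
If there are four, then $\ccF=\ccF_{10}$ by Lemma~\ref{lem_cover}, with $\mu_1=6$ and $r=9$.
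For $n\geqslant7$ both values are at most $3(n-1)/2$, and for $n=6$ the largest is $9$.
\end{proof}

\begin{example}
The complete lists for $r\leqslant3$ are:
\[
\begin{array}{c|l|l}
 r & \ccF & \lambda(\ccF)\\ \hline
 1 & 123,\,124 & (4,2)\\
 2 & 123,\,124,\,125 & (5,2,2)\\
 2 & 123,\,124,\,134 & (4,4,1)\\
 3 & 123,\,124,\,125,\,126 & (6,2,2,2)\\
 3 & 123,\,124,\,125,\,134 & (5,4,2,1)\\
 3 & 123,\,124,\,134,\,234 & (4,4,4)
\end{array}
\]
The last line is the Aronhold invariant.
The family $\ccF_{10}$ has $\lambda=(5^6)$.
It gives the unique invariant of degree $10$ of cubics in six variables (compare \cite{Jel}), and shows that it vanishes on $\sigma_9$.
In six variables the minors of order $10$ of the flattenings and the Strassen Pfaffians of order $20$ are not available.
So for cubics these two constructions do not span all the equations of minimal degree.
\end{example}

\subsection{Case of three-forms}

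\begin{proof}[Proof of Theorem~\ref{thm_grassmannian}]
We repeat the argument of \S\ref{sec_casimir} with tensors that are alternating inside each block.
The conditions on $[\lambda]$ below do not depend on $\dim V$, so while deriving them we may take $\dim V$ large.
We have $\Sym^2(\Wedge{3}V^*)=\Sch_{2,2,2}V^*\oplus\Sch_{2,1^4}V^*$, with contents $-3$ and $-9$.
Let $\Pi_{uv}$ be the isotypic projection of type $(2,2,2)$ in the six positions of the blocks $u,v$.
The analogue of \eqref{equ_casimir} is
\[
   \Omega P=-3\binom{D+1}{2}P+6\sum_{u<v}\Pi_{uv}P .
\]
The $\Pi_{uv}$ are again rational orthogonal projections.
Hence every constituent has $c(\lambda)\geqslant-3\binom{D+1}2$, and the ideal is the sum of those for which equality holds.

Twisting by the sign character replaces $\Sym^D(\Wedge{3}V^*)$ by $\Wedge{D}(\Sym^3E)$.
It replaces $\lambda$ by $\mu=\lambda'$, and $\Pi_{uv}$ by the projection $\Pi'_{uv}$ of type $(3,3)$.
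Thus every constituent $\Sch_\mu E$ has $c(\mu)\leqslant3\binom{D+1}{2}$, and in the case of equality it is killed by all the $\Pi'_{uv}$.

Suppose equality holds for $\mu$.
The weight space of weight $\mu$ has a basis of wedges $m_1\wedge\dots\wedge m_D$ of distinct cubic monomials in a basis $y_1,y_2,\dots$ of $E$.
Each such wedge lies in the sum of the constituents whose highest weight dominates $\mu$.
The content is strictly increasing in the dominance order, so only $\mu$ itself can occur.
The wedge is therefore a highest weight vector killed by $\Pi'_{12}$.
It follows that the set $\{m_1,\dots,m_D\}$ is closed under replacing one variable in a monomial by an earlier variable, and that every $m_k\wedge m_l$ projects to zero in $\Sch_{3,3}E$.

If some $m_k$ is not divisible by $y_1^2$, then the set contains both $y_1y_2^2$ and $y_1^2y_2$.
On binary cubics the projection to $\Sch_{3,3}$ is the invariant symplectic form, and it does not vanish on this pair.
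So the set is $\{y_1^2y_l\mid l\leqslant D\}$ and $\mu=(2D+1,1^{D-1})$.
Conversely, this set does give a highest weight vector, and $c(\mu)=3\binom{D+1}2$.
We obtain exactly one summand, with $\lambda=(D,1^{2D})$.

This summand is nonzero if and only if $\dim V\geqslant2D+1$.
In that range the Pfaffians in the statement are not all zero, since a contraction of a general three-form has rank at least $2D$.
They vanish on $\sigma_r(X)$ and span a subrepresentation, so they span the summand.
\end{proof}

\subsection{Case of cactus varieties}

The next lemma is an identity valid in every finite commutative algebra, smoothable or not.
For an algebra $A$, a finite set $\ccF$ and $T\in\ccF$, let $a^{(T)}\in A^{\otimes\ccF}$ denote the element $a\in A$ placed in the factor $T$.
An \emph{alternant} on a subset $J\subset\ccF$ is an element
\[
   \det\bigl(a_k^{(T)}\bigr)_{1\leqslant k\leqslant\#J,\ T\in J}\in A^{\otimes\ccF},
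   \qquad\text{where } a_k\in A.
\]
We say that $\Xi\in A^{\otimes\ccF}$ \emph{vanishes on the diagonal} of $T\neq T'$ if it is killed by the homomorphism multiplying these two factors together.
An alternant on $J$ vanishes on the diagonal of any two elements of $J$.

\begin{lemma}\label{lem_algebra}
Let $A$ be a commutative $\kk$-algebra with unit, and let $\ccF=J\sqcup J'\sqcup Q$ with $\#\ccF>\dim A$.
Let $\Delta_1$ be an alternant on $J\cup J'$ and $\Delta_2$ an alternant on $J\cup Q$.
Suppose $\Xi\in A^{\otimes\ccF}$ vanishes on the diagonal of $T$ and $T'$ for all $T\in J'$ and $T'\in Q$.
Then for every linear functional $\varphi$ on $A$,
\[
   \varphi^{\otimes\ccF}(\Delta_1\Delta_2\,\Xi)=0 .
\]
\end{lemma}

\begin{proof}
Put $B=A^{\otimes Q}$ and $M=B\otimes A$.
Then $M$ is a free $B$-module of rank $\dim A$, and $A^{\otimes\ccF}$ is its tensor power over $B$ with factors indexed by $J\cup J'$.
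All exterior powers of $M$ are taken over $B$.
The functional $\Psi\mapsto\varphi^{\otimes\ccF}(\Delta_1\Psi)$ is alternating in the factors $J\cup J'$.
So it suffices to show that $\Delta_2\,\Xi$ has zero image in $\Wedge{\#J+\#J'}M$.

\emph{The factors in $J'$.}
For $T\in Q$ let $\ev_T\colon M\to B$ be the homomorphism of $B$-algebras with $\ev_T(1\otimes a)=a^{(T)}$.
Let $\iota_T$ be the contraction with $\ev_T$ on the exterior algebra of $M$, and let $\iota_Q$ be the composition of all the $\iota_T$ in some order.

Put $p=\#J$ and expand $\Xi$ using a basis of $A$ in the factors $J$.
We get a sum of terms $g_1\otimes\dots\otimes g_p\otimes\Xi_g$ with $\Xi_g\in M^{\otimes J'}$.
By the assumption on $\Xi$, applying any $\ev_T$ to any factor of $\Xi_g$ gives zero.
Hence the image $\xi\in\Wedge{\#J'}M$ of $\Xi_g$ satisfies
\begin{equation}\label{equ_xi}
   \iota_T\,\xi=0\qquad\text{for all }T\in Q .
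\end{equation}
We treat each term of the expansion separately.

\emph{The factors in $J$.}
Let $a_1,\dots,a_{p+\#Q}$ be the elements defining $\Delta_2$, and put $\omega=a_1\wedge\dots\wedge a_{p+\#Q}$.
By Laplace expansion, $\Delta_2\in M^{\otimes J}$ is, up to sign, the alternating tensor corresponding to $\eta=\iota_Q\,\omega\in\Wedge{p}M$.
Adjoin variables $t_0,\dots,t_p$ to $B$ and set
\[
   \gamma=t_0+t_1g_1+\dots+t_pg_p .
\]
Multiplication by $\gamma$ on $M$ induces an endomorphism $\gamma_*$ of its exterior algebra.
Up to sign, the image of $(g_1\otimes\dots\otimes g_p)\Delta_2$ in $\Wedge{p}M$ is the coefficient of $t_1\cdots t_p$ in $\gamma_*\eta$.
Indeed, for a decomposable element $m_1\wedge\dots\wedge m_p$ in place of $\eta$, both expressions are
\[
   \sum_{\tau\in\mathfrak S_p}g_{\tau(1)}m_1\wedge\dots\wedge g_{\tau(p)}m_p .
\]
Thus it remains to prove that $\gamma_*\eta\wedge\xi=0$.

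\emph{Conclusion.}
Since $\ev_T$ is multiplicative, $\iota_T\gamma_*=\ev_T(\gamma)\,\gamma_*\iota_T$.
Together with \eqref{equ_xi} this gives
\[
   \Bigl(\prod_{T\in Q}\ev_T(\gamma)\Bigr)\,\gamma_*\eta\wedge\xi
   =(\iota_Q\gamma_*\omega)\wedge\xi
   =\iota_Q(\gamma_*\omega\wedge\xi).
\]
The right hand side is zero, because $\gamma_*\omega\wedge\xi$ has exterior degree $\#\ccF>\dim A$.
The factor in brackets is a monic polynomial in $t_0$, so it is not a zero divisor.
The exterior powers of $M$ are free, and therefore $\gamma_*\eta\wedge\xi=0$.
\end{proof}

\begin{prop}\label{prop_algebra_cubics}
Let $A$ be a commutative algebra of dimension at most $r$, let $\rho\colon\Sym U\to A$ be a homomorphism, and let $\varphi\in A^*$.
Define the cubic $F\in(\Sym^3U)^*$ by $\Theta\hook F=\varphi(\rho(\Theta))$.
Then every equation of degree $r+1$ of $\sigma_r(\nu_3(\PP U^*))$ vanishes at $F$.
\end{prop}

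\begin{proof}
The set of such cubics is invariant under $\GL(U)$.
By Theorem~\ref{thm_main} it is enough to show that $P_\ccF(F)=0$ for each shifted intersecting family $\ccF$ of size $r+1$ with $\mu_1\leqslant\dim U$.
Formula \eqref{equ_P} reads
\[
   P_\ccF(F)=\varphi^{\otimes\ccF}\Bigl(\prod_i\Delta_i\Bigr),
\]
where $\Delta_i$ is the alternant of $\rho(\alpha_{1,1}),\dots,\rho(\alpha_{1,\mu_i})$ on the set of members containing $i$.

Suppose $\ccF\ne\ccF_{10}$.
By Lemma~\ref{lem_cover} it splits into three parts: the members containing both $1$ and $2$ form $J$, those containing $1$ but not $2$ form $J'$, and those containing $2$ but not $1$ form $Q$.
A member of $J'$ and a member of $Q$ share an element, which must be at least $3$.
Hence $\Xi=\prod_{i\geqslant3}\Delta_i$ vanishes on their diagonal, and Lemma~\ref{lem_algebra} gives $P_\ccF(F)=0$.

If $\ccF=\ccF_{10}$, then $r=9$.
Dividing $A$ by the largest ideal contained in $\ker\varphi$, we may assume that $A$ is Gorenstein.
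Every Gorenstein algebra of dimension at most $13$ over $\kk$ is smoothable \cite{CJN}.
So the multiplication of $A$ is a limit of multiplications isomorphic to that of $\kk^{\dim A}$.
Keeping the linear maps $\rho|_U$ and $\varphi$ fixed, we see that $F$ is a limit of sums of at most nine cubes.
Thus again $P_\ccF(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cactus}]
The inclusion $I(\cactus rX)\subset I(\sigma_r(X))$ is clear.
Let $X$ be as in Theorem~\ref{thm_main}, let $R\subset X$ be a subscheme of length at most $r$, and let $[F]\in\langle R\rangle$.
Line bundles on $R$ are trivial, so restriction of sections gives a homomorphism $\rho\colon S\to A=\ccO(R)$.
The functional $F$ vanishes on $I(R)_L=S_L\cap\ker\rho$.
Hence $\Theta\hook F=\varphi(\rho(\Theta))$ for some $\varphi\in A^*$ and all $\Theta\in S_L$.

The same formula defines a cubic $\tilde F$ on the whole of $\Sym^3U\supset S_L$.
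The projection $\pi\colon(\Sym^3U)^*\to W$ takes $\tilde F$ to $F$, and it takes cubes to elements of $\hat X$.
If $P\in I(\sigma_r(X))_{r+1}$, then $P\circ\pi$ is an equation of $\sigma_r(\nu_3(\PP U^*))$.
By Proposition~\ref{prop_algebra_cubics} we get $P(F)=0$.

For $X=\Gr(3,V)$ we use the main theorem of \cite{Buc}: a matrix of linear forms of rank at most $k$ on a smooth variety $X$ has rank at most $kr$ on $\cactus rX$.
We apply it with $k=2$ to the matrices $\iota_vF$ of Theorem~\ref{thm_grassmannian}.
This completes the proof of the equality.

Now let $[F]\in\cactus rX$, and let $P\ne0$ be a homogeneous equation of $\sigma_q(X)$ of degree $D\leqslant q+q/r$.
By the equality just proved and Lemma~\ref{lem_polarisation}, we have $F^{r+1}\in\fa$ and $j=D-q>0$.
The bound on $D$ says that $j(r+1)\leqslant D$.
Hence $F^D\in\fa^j$, and $P(F)=0$ by the same lemma.
\end{proof}

The classification also forces the initial degree of the ideal to grow faster once the equations of minimal degree run out.

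\begin{cor}
Let $r_0$ be the largest integer with $I(\sigma_{r_0}(X))_{r_0+1}\neq0$, as determined by Theorems~\ref{thm_segre}, \ref{thm_cubics} and~\ref{thm_grassmannian}.
For $r\geqslant r_0$, every nonzero equation of $\sigma_r(X)$ has degree at least $2r+1-r_0$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem_polarisation}, the ideal $\fa$ contains all of $\Sym^DW$ for $D\geqslant r_0+2$.
It is generated by quadrics, so by induction $\fa^j$ contains all of $\Sym^DW$ for $D\geqslant r_0+2j$.
If $r<D\leqslant2r-r_0$, this applies with $j=D-r$.
The same lemma then gives $I(\sigma_r(X))_D=0$.
\end{proof}

\end{document}
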